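# A short proof of the Carrillo–Lastra theorem on formal solutions that are Gevrey in an analytic germ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo and Lastra proved that, under a divisibility condition, the holomorphic system $P^kL_ky+\dots+PL_1y=F(x,y)$ has a unique formal solution, and that this solution is Gevrey of order $k$ in the germ $P$. We give a short proof that uses only the inverse function theorem, Cauchy's inequalities and the maximum principle. The same proof covers equations that are nonlinear in the derivatives.

## 1. The theorem and earlier proofs

Fix positive integers $d,N,k$. We write $|\cdot|$ for the maximum norm of a complex vector, and put
$$\Delta_s=\{x\in\mathbb C^d:|x|<s\},\qquad \|f\|_s=\sup_{\Delta_s}|f|,\qquad (n)_j=n(n-1)\cdots(n-j+1).$$
Multi-index notation is standard. For vectors, differential operators and divisibility are understood componentwise.

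Let $P\not\equiv0$ be a holomorphic germ at $0\in\mathbb C^d$ with $P(0)=0$. A series $\hat y\in\mathbb C[[x]]^N$ is **$P$-$s$-Gevrey** if there are constants $\rho,C,A>0$ and holomorphic maps $u_n:\Delta_\rho\to\mathbb C^N$ such that
$$\hat y=\sum_{n\ge0}u_nP^n,\qquad \|u_n\|_\rho\le CA^n\,n!^s .$$
This notion is due to Mozo-Fernández and Schäfke [MS]. The form above is that of [CMS, Lemma 4.1] and [CL, Definition 2.2].

Given holomorphic germs $a_\alpha$ for $1\le|\alpha|\le k$, put
$$L_j=\sum_{|\alpha|=j}a_\alpha\,\partial^\alpha,\qquad L_j^\star(P)=\sum_{|\alpha|=j}a_\alpha\,(\nabla P)^\alpha,\qquad D=\sum_{j=1}^kP^jL_j. \tag{1}$$

**Theorem 1** (Carrillo–Lastra [CL, Theorem 1.1]). *Let $F:(\mathbb C^d\times\mathbb C^N,0)\to(\mathbb C^N,0)$ be holomorphic, with $\partial_yF(0,0)$ invertible. Suppose that*
$$P\ \text{ divides }\ L_j^\star(P)\qquad(j=1,\dots,k). \tag{2}$$
*Then the system $Dy=F(x,y)$ has a unique solution $\hat y\in\mathbb C[[x]]^N$ with $\hat y(0)=0$. This solution is $P$-$k$-Gevrey.*

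The statement in [CL] also assumes $L_k\not\equiv0$, which we do not need.

**Earlier proofs.** Carrillo and Hurtado [CH] proved the case $k=1$. They used modified Nagumo norms, a generalized Weierstrass division theorem with estimates in those norms, and majorant series.

The only proof for general $k$ that I know of is in [CL]. It makes $k$ successive changes of unknown and expands the derivatives of the powers of $P$. It then lifts the system to a singular PDE in $d+1$ variables, where a new variable $t$ stands for $P$. The Gevrey estimate comes from a Maillet-type theorem of Gérard and Tahara [GT, Chapter 6], adapted to systems.

**What is new.** The contribution is the proof in Section 2. We solve $\varepsilon DY=F(x,Y)$ by a series $Y=\sum y_n(x)\varepsilon^n$ in a dummy parameter. Unlike the variable $t$ of [CL], the parameter is never differentiated, so no lifted operator has to be computed. The theorem then splits into two independent facts:

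- $P^n$ divides $y_n$. This uses (2) and requires no estimates.
- $\|y_n\|_r\le B^nn!^k$. This uses only that $D$ has order at most $k$, and $P$ plays no role.

The maximum principle combines the two. No Maillet-type theorem, majorant series, Nagumo norm or division algorithm is needed.

**Credit for the tools.** Gevrey bounds in a singular perturbation parameter are classical; see [CDRSS]. Sharing a loss of radius equally among $n$ Cauchy estimates is familiar from the work of Ovsyannikov [O] and Neishtadt [N], and from the theory of slow manifolds [KW]. Gevrey bounds are read off from iterates defined on small parameter discs in [BL], in a KAM setting.

## 2. Proof of Theorem 1

By the inverse function theorem, $(x,y)\mapsto(x,F(x,y))$ has a local holomorphic inverse $(x,z)\mapsto(x,G(x,z))$, with $G(0,0)=0$. If $y\in\mathbb C[[x]]^N$ and $y(0)=0$, then neither $y$ nor $Dy$ has a constant term, so both can be substituted into power series. The equation $Dy=F(x,y)$ is therefore equivalent to
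$$y=G(x,Dy). \tag{3}$$

Fix $r>0$ so small that:

- $P$, the $a_\alpha$ and the quotients $L_j^\star(P)/P$ are holomorphic and bounded on $\Delta_{2r}$;
- $G(x,z)=\sum_\gamma G_\gamma(x)z^\gamma$ is holomorphic, with $|G|\le1$, for $|x|<2r$ and $|z|<r$.

Let $\mathcal H$ be the ring of holomorphic functions on $\Delta_{2r}$.

### Step 1. The operator $D$ gains a factor $P$; uniqueness

Let $R$ be $\mathcal H$ or $\mathbb C[[x]]$. In the fraction field of $R$,
$$\partial_i(P^mu)=P^{m-1}\big(m\,u\,\partial_iP+P\,\partial_iu\big)\qquad(m\in\mathbb Z,\ u\in R).$$
Applying this identity $j=|\alpha|$ times gives
$$\partial^\alpha(P^nu)\in P^{n-j}\big((n)_j\,u\,(\nabla P)^\alpha+PR\big).$$
Multiplying by $a_\alpha P^j$ and summing over $\alpha$, we get
$$D(P^nu)\equiv P^nu\sum_{j=1}^k(n)_j\,L_j^\star(P)\pmod{P^{n+1}R}.$$
Hence, by (2),
$$D(P^nR)\subset P^{n+1}R\qquad(n\ge0). \tag{4}$$

Let $y,\tilde y$ be formal solutions of (3). We can write $G(x,z)-G(x,\tilde z)=Q(x,z,\tilde z)(z-\tilde z)$ with a matrix $Q$ of power series. Then
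$$y-\tilde y=Q(x,Dy,D\tilde y)\,D(y-\tilde y).$$
By (4), if $P^n$ divides $y-\tilde y$, then so does $P^{n+1}$. Thus every power of $P$ divides $y-\tilde y$. Since $P(0)=0$, it follows that $y=\tilde y$.

### Step 2. Existence

For a formal series $Y=\sum_{i\ge0}y_i\varepsilon^i$ with $y_i\in\mathcal H^N$, define
$$T(Y)=G(x,\varepsilon DY)=\sum_\gamma G_\gamma\cdot\Big(\sum_{i\ge0}\varepsilon^{i+1}Dy_i\Big)^{\gamma}.$$
The coefficient of $\varepsilon^0$ in $T(Y)$ is $G(x,0)$. For $n\ge1$, the coefficient of $\varepsilon^n$ is a finite sum of terms
$$G_\gamma\cdot(Dy_{i_1})_{l_1}\cdots(Dy_{i_p})_{l_p},\qquad p=|\gamma|,\quad (i_1+1)+\dots+(i_p+1)=n, \tag{5}$$
where $(\cdot)_l$ denotes the $l$-th component. These terms involve only $y_0,\dots,y_{n-1}$. So $T$ has a unique fixed point, which from now on we denote by $Y=\sum y_n\varepsilon^n$. For the same reason, the iterates $Y_0=y_0=G(x,0)$ and $Y_{m+1}=T(Y_m)$ satisfy
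$$Y_m\equiv Y\pmod{\varepsilon^{m+1}}. \tag{6}$$

If $P^i$ divides $y_i$ in $\mathcal H$ for all $i<n$, then (4) shows that $P^n$ divides each term (5). By induction,
$$y_n=u_nP^n\quad\text{with } u_n\in\mathcal H^N.$$
We may therefore set $\varepsilon=1$. The sum
$$\hat y=\sum_{n\ge0}y_n=\sum_{n\ge0}u_nP^n$$
is well defined in $\mathbb C[[x]]^N$, and $\hat y(0)=G(0,0)=0$.

Expanding $G(x,D\hat y)$ gives exactly $G(x,0)$ and the terms (5) for all $n\ge1$. We may group them by $n$, since for each $n$ they are finite in number and vanish to order at least $n$ at the origin. Thus $G(x,D\hat y)=\sum y_n=\hat y$, and $\hat y$ solves (3).

### Step 3. The size of $y_n$

Cauchy's inequalities give $\|\partial^\alpha f\|_{s-h}\le\alpha!\,h^{-|\alpha|}\|f\|_s$ for $f$ holomorphic on $\Delta_s$ and $0<h<s$. Since $D$ has order at most $k$ and bounded coefficients, there is $K>0$, depending only on $D$ and $r$, such that
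$$\|Df\|_{s-r/n}\le Kn^k\,\|f\|_s\qquad(n\ge1,\ r<s\le2r). \tag{7}$$

Fix $n\ge1$ and put
$$\eta=\frac{r}{Kn^k},\qquad U_m=\Delta_{2r-mr/n}\times\{|\varepsilon|<\eta\}\quad(0\le m\le n).$$
We claim that, for $0\le m\le n$, *the series $Y_m$ is the Taylor series in $\varepsilon$ of a holomorphic map on $U_m$ bounded by $1$.*

This holds for $Y_0=G(x,0)$. If it holds for some $m<n$, then (7) gives
$$|\varepsilon DY_m|<\eta Kn^k=r\quad\text{on }U_{m+1}.$$
So $G(x,\varepsilon DY_m)$ is holomorphic and bounded by $1$ on $U_{m+1}$. Its Taylor series in $\varepsilon$ is $T(Y_m)=Y_{m+1}$. This proves the claim.

By (6), $y_n$ is the coefficient of $\varepsilon^n$ in $Y_n$. Apply Cauchy's inequality in $\varepsilon$ on $U_n=\Delta_r\times\{|\varepsilon|<\eta\}$, and use $n^n\le e^nn!$:
$$\|y_n\|_r\le\eta^{-n}=(K/r)^n\,n^{kn}\le B^n\,n!^k,\qquad B=Ke^k/r. \tag{8}$$
The final bound also holds for $n=0$.

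### Step 4. The size of $u_n$

Choose $v\in\Delta_{r/2}$ with $P(v)\ne0$. The function $\zeta\mapsto P(\zeta v)$ has isolated zeros. After multiplying $v$ by a suitable number in $(0,1]$, we may assume that it has none on the circle $|\zeta|=1$. By compactness, there are $\delta>0$ and $0<\rho<r/2$ such that
$$|P(x+\zeta v)|\ge\delta\qquad(|x|<\rho,\ |\zeta|=1).$$

For $|x|<\rho$, the disc $\{x+\zeta v:|\zeta|\le1\}$ lies in $\Delta_r$. The maximum principle on this disc, together with (8), gives
$$|u_n(x)|\le\max_{|\zeta|=1}|u_n(x+\zeta v)|\le\delta^{-n}\|y_n\|_r\le(B/\delta)^n\,n!^k .$$
Hence $\hat y=\sum u_nP^n$ is $P$-$k$-Gevrey. $\qquad\blacksquare$

## 3. Equations that are nonlinear in the derivatives

The introduction of [CL] proposes such equations as a subject for future work. Steps 1–4 use the equation only in the form (3), and never use the dimension of the variable $z$. They therefore prove the following extension.

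**Theorem 2.** *Let $D_1,\dots,D_q$ be operators of the form (1), with the same $P$ and $k$, each satisfying (2). Let $\Phi(x,y,z)$ be a holomorphic germ $(\mathbb C^d\times\mathbb C^N\times\mathbb C^{qN},0)\to(\mathbb C^N,0)$ with $\partial_y\Phi(0)$ invertible. Then*
$$\Phi(x,y,D_1y,\dots,D_qy)=0$$
*has a unique formal solution with $y(0)=0$, and this solution is $P$-$k$-Gevrey.*

*Proof.* By the implicit function theorem, the system is equivalent to $y=G(x,Dy)$, where $Dy=(D_1y,\dots,D_qy)$ and $G$ is holomorphic with $G(0,0)=0$. Each $D_i$ satisfies (4) and (7), so Steps 1–4 apply with $z\in\mathbb C^{qN}$. $\blacksquare$

## Appendix. The companion convergence theorem

The paper [CL] also contains a convergence theorem for a case in which (2) fails, again deduced from [GT]. It is independent of Theorem 1. For completeness we prove it directly, by a contraction in a weighted $\ell^1$ space. The method is in the spirit of Malgrange [M], and the weights are of a kind traditional in Cauchy–Kovalevskaya arguments.

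**Theorem 3** ([CL, Theorem 1.2]). *Let $D$ be as in (1). Let $F$ be holomorphic with $F(0,0)=0$, and put $J=\partial_yF(0,0)$. Suppose that $L_k^\star(P)(0)\neq0$ and that the matrices*
$$\Lambda_n=\Big(\sum_{j=1}^k(n)_j\,L_j^\star(P)(0)\Big)I-J$$
*are invertible for all $n\ge0$. Then $Dy=F(x,y)$ has a unique convergent solution with $y(0)=0$.*

*Proof.* **Coordinates.** The hypothesis implies $\nabla P(0)\ne0$, so we can change coordinates to make $P=x_1$. By the chain rule, $L_j$ becomes an operator of order at most $j$, with no term of order zero, in which $\partial_1^j$ has coefficient $L_j^\star(P)$. With $e_1=(1,0,\dots,0)$, put
$$E_\alpha=x_1^{|\alpha|}\partial^\alpha,\qquad \Lambda=\sum_{j=1}^kL_j^\star(P)(0)\,E_{je_1}-J,\qquad H(x,y)=F(x,y)-Jy.$$
The equation becomes
$$\Lambda y=H(x,y)+\sum_{1\le|\alpha|\le k}c_\alpha E_\alpha y,$$
where the $c_\alpha$ are holomorphic and $c_{je_1}(0)=0$ for every $j$.

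The operator $\Lambda$ multiplies the coefficient of $x^\beta$ by $\Lambda_{\beta_1}$. Since $n^{-k}\Lambda_n\to L_k^\star(P)(0)I$, there is $C$ such that $\Lambda_n^{-1}$ has norm at most $C(n+k)^{-k}$ for all $n\geq 0$.

**The norm.** For $0<\rho<1$, put
$$\Big\|\sum f_\beta x^\beta\Big\|=\sum|f_\beta|\,w_\beta,\qquad w_\beta=\frac{\beta!}{|\beta|!}\,\rho^{|\beta|+\beta_1}.$$
The inequality $\binom{\beta+\gamma}{\beta}\le\binom{|\beta|+|\gamma|}{|\beta|}$ gives $w_{\beta+\gamma}\le w_\beta w_\gamma$. So the scalar series of finite norm form a Banach algebra. Also $(\rho^2/d)^{|\beta|}\le w_\beta\le\rho^{|\beta|}$. Hence every series of finite norm converges near $0$, and every fixed convergent series $f$ satisfies $\|f\|=|f(0)|+O(\rho)$ as $\rho\to0$.

We have $E_\alpha x^\beta=0$ unless $\beta\ge\alpha$. In that case $E_\alpha x^\beta=\frac{\beta!}{(\beta-\alpha)!}x^{\beta'}$, where $\beta'=\beta-\alpha+|\alpha|e_1$. Since $|\beta'|=|\beta|$,
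$$\frac{\|E_\alpha x^\beta\|}{\|x^\beta\|}=\frac{\beta'!}{(\beta-\alpha)!}\,\rho^{|\alpha|-\alpha_1}\le(\beta_1+k)^k\rho^{|\alpha|-\alpha_1}.$$
Thus $\|\Lambda^{-1}\|\le C$ and $\|E_\alpha\Lambda^{-1}\|\le C\rho^{|\alpha|-\alpha_1}$. For each $\alpha$, either $|\alpha|>\alpha_1$ or $c_\alpha(0)=0$. In both cases $\|c_\alpha E_\alpha\Lambda^{-1}\|=O(\rho)$.

**The contraction.** In terms of $f=\Lambda y$, the equation reads
$$f=\Psi(f):=H(x,\Lambda^{-1}f)+\sum_\alpha c_\alpha E_\alpha\Lambda^{-1}f.$$
Both $H$ and $\partial_yH$ vanish at the origin, and $\|x_i\|\le\rho$. Estimating their Taylor series term by term gives $\|H(x,0)\|=O(\rho)$, and $\|\partial_yH(x,y)\|=O(\sqrt\rho)$ uniformly for $\|y\|\le C\sqrt\rho$.

So $\|\Psi(0)\|=O(\rho)$, and $\Psi$ has Lipschitz constant $O(\sqrt\rho)$ on the closed ball
$$\mathcal B=\{f:\ f(0)=0,\ \|f\|\le\sqrt\rho\}.$$
For all small $\rho$, the map $\Psi$ is therefore a contraction of $\mathcal B$ into itself. Its fixed point $f$ gives a convergent solution $y=\Lambda^{-1}f$ with $y(0)=0$.

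Finally, let $y,\tilde y$ be convergent solutions vanishing at $0$. Then $\Lambda y$ and $\Lambda\tilde y$ are fixed points of $\Psi$ of norm $O(\rho)$. Both lie in $\mathcal B$ for small $\rho$, so they coincide, and $y=\tilde y$. $\blacksquare$
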